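# Sharp variance growth for Gaussian nodal excursions: Diophantine, ergodic and mixing fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V(T)$ be the variance of the volume of $\{X>0\}$ in a ball of radius $T$, where $X$ is a stationary Gaussian field on $\mathbb R^d$. We determine the order of $V$ for every finitely supported spectral measure. We then settle the critical case of Lachièze-Rey's theorem on Diophantine excursions. The bound $T^{d-1}\log T$, which was expected to be sharp, is so only when the number $m$ of irrational frequencies per axis is $d+1$. For $m\le d$ the sharp bound is $T^{d-1}(\log\log T)^m$. For $d\ge2$ we characterise the monotone growth rates that ergodic fields realise at all radii. Finally, we show that mixing fields can have hyperuniform excursions, and that the smallest possible variance for smooth mixing fields is $T^d(\log T)^{-(d+1)/2+o(1)}$.

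## 1. Known and new results

Let $X$ be a measurable centred stationary Gaussian field on $\mathbb R^d$ with covariance $\hat\mu(t)=\int e^{it\cdot x}\mu(dx)$, where $\mu$ is a symmetric probability measure. Classically, $X$ is ergodic if and only if $\mu$ has no atoms, and mixing if and only if $\hat\mu\to0$ at infinity. Put
$$V(T)=\operatorname{Var}\operatorname{vol}(\{X>0\}\cap B_T),$$
where $B_T$ is the closed centred ball of radius $T$. The excursion is *hyperuniform* if $V(T)=o(T^d)$.

An integer vector is *odd* if the sum of its coordinates is odd. We write $\bar\delta_x=(\delta_x+\delta_{-x})/2$. The symbols $\lesssim$ and $\asymp$ denote bounds up to positive constants. We write $V\approx F$ if both of the following hold:

- $V(T)\lesssim F(T)$ for all large $T$.
- For each $\eta>0$ there is $c_\eta>0$ such that, for all large $T$, $V\ge c_\eta F$ on $[T,2T]$ outside a set of measure at most $\eta T$.

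### Previous results

For $\omega\in\mathbb R^m$, with $\omega_0=1$, Lachièze-Rey [LR] studied the model
$$\mu=\frac1{d(m+1)}\sum_{k=1}^d\sum_{i=0}^m\bar\delta_{\omega_ie_k}.\tag{1}$$
Put
$$L(q)=\sum_{i=0}^mq_i\omega_i,\qquad A=d(m+1)+1,\qquad \tau^*=\frac A{d+1}=m+\frac{d+1-m}{d+1}.$$
Call $\omega$ *$\psi$-BA* if $|L(q)|\gtrsim\psi(|q|)$ for all nonzero $q\in\mathbb Z^{m+1}$. Call it *$\psi$-WA* if $|L(q)|\lesssim\psi(|q|)$ for infinitely many odd $q$. Up to constant factors in $\psi$, these are the conditions used in the proofs of [LR].

Suppose that $\omega$ has both properties and that $\psi$ is sufficiently regularly varying, of index $-\tau$. The main theorem [LR, Theorem 4.1] states:

- **(I)** If $\tau>\tau^*$, then $V(T)\lesssim T^{2d}\psi^{-1}(1/T)^{-A}$, with the reverse bound along a sequence of radii.
- **(II)** If $\psi(x)=x^{-\tau^*}$, then $V(T)\lesssim T^{d-1}\log T$, and $V(T)\gtrsim T^{d-1}$ along a sequence.
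- **(III)** If $\psi(x)\ge x^{-\tau^*}(\log x)^{1/d}$, then $V(T)\lesssim T^{d-1}$, with a lower bound smaller by a power of $\log T$.

The remark following that theorem suggests that the upper bound in (II) is sharp. Statement (I) is used there to realise prescribed growth rates, along a sequence of radii and by non-ergodic fields. The same paper shows that $V(T)\gtrsim T^d$ for fields with integrable covariance and for isotropic fields ($d\ge2$).

For related variance estimates under integrability or isotropy assumptions, see [G, MN]. For Diophantine effects in quasicrystals, see [BH]. Ma and Torquato [MT] found that thresholding a Gaussian field tends to destroy hyperuniformity. I know of no later improvement of (I)–(III), and of no previous example of a mixing Gaussian field with a hyperuniform excursion.

### New results

The first theorem needs no Diophantine, regularity or product assumption.

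**Theorem 1.** Let $\mu=\sum_{j=1}^Mw_j\bar\delta_{\xi_j}$, with $w_j>0$ and arbitrary $\xi_j\in\mathbb R^d$. Put $\Xi q=\sum_jq_j\xi_j$ and
$$D(T)=T^{d-1}\sum_{q\in\mathbb Z^M\text{ odd}}\frac{\min(T,|\Xi q|^{-1})^{d+1}}{|q|^{M+1}}.$$

(a) We have $V\approx D$. If $d$ is even, then $V(T)\asymp D(T)$ for every $T>0$. The constants do not depend on the $\xi_j$.

(b) In model (1) with $m=1$, let $\omega$ be any irrational number, with convergents $p_k/Q_k$. Then, for $T\ge1$,
$$D(T)\asymp T^{d-1}\Big(1+\sum_{k:\ p_k+Q_k\text{ odd}}\frac{\min(T,Q_{k+1})^{d+1}}{Q_k^{2d+1}}\Big).$$

Exceptional radii do occur in every odd dimension (Section 3).

For the critical exponent, let $\ell:[1,\infty)\to(0,\infty)$ be continuous, with $\ell(y)\asymp\ell(x)$ for $1\le x\le y\le2x^2$. Products of real powers of iterated logarithms, modified near $1$, are examples. Put
$$\psi(x)=x^{-\tau^*}\ell(x),\qquad G(T)=\sum_{1\le j\le\log\log T}\frac{j^{m-1}}{\ell(e^{e^j})^{d+1}}.\tag{2}$$

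**Theorem 2.** Consider model (1).

(a) Let $m\le d$. Every $\psi$-BA vector $\omega$ satisfies $V(T)\lesssim T^{d-1}G(T)$ for large $T$. Moreover, there is a vector $\omega$, both $\psi$-BA and $\psi$-WA, for which
$$\limsup_{T\to\infty}\frac{V(T)}{T^{d-1}G(T)}>0.$$

(b) Let $\omega$ be $x^{-m}$-BA. If $m=d+1$, so that $\tau^*=m$, then $V\approx T^{d-1}\log T$, with no exceptional radii when $d$ is even. If $m>d+1$, then $V(T)\asymp T^{d-(d+1)/m}$ for all large $T$.

By Dirichlet's theorem, (II) is vacuous for $m>d+1$, and (III) is vacuous for $m>d$. Theorem 2 therefore gives the sharp form of both statements:

- In (II), the optimal bound is $T^{d-1}(\log\log T)^m$ for $m\le d$, and $T^{d-1}\log T$ for $m=d+1$.
- In (III), the factor $(\log x)^{1/d}$ can be replaced by $(\log\log x)^\beta$ if and only if $\beta>m/(d+1)$. Since $D(T)\gtrsim T^{d-1}$, we then have $V\approx T^{d-1}$, with no logarithmic loss.

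The next theorem solves the realisation problem at all radii, with ergodic fields and without regular variation.

**Theorem 3.** Let $d\ge2$ and let $f:[1,\infty)\to(0,\infty)$ be nondecreasing. The following are equivalent.

1. Some ergodic stationary Gaussian field has $V(T)\asymp f(T)$ for all $T\ge1$.
2. There is $f_0\asymp f$ such that $f_0(T)/T^{d-1}$ is nondecreasing and $f_0(T)/T^{2d}$ is nonincreasing with limit $0$.

The field can be chosen with compactly supported spectral measure, hence real analytic.

**Theorem 4.** Let $d\ge1$.

(a) If $X$ is mixing and $\int|x|^2\mu(dx)<\infty$, then
$$V(T)\,T^{-d}(\log T)^{(d+1)/2}\longrightarrow\infty.$$

(b) There is a mixing field with compactly supported spectral measure such that, for all large $T$,
$$V(T)\lesssim T^d\,\frac{(\log\log T)^{d+4}}{(\log T)^{(d+1)/2}}.$$

I do not claim that the $\log\log$ factor in Theorem 4(b) is optimal.

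## 2. The variance and the structure factor

We start from the random-walk representation of [LR]. By Sheppard's formula,
$$\operatorname{Cov}(1_{X(0)>0},1_{X(t)>0})=\frac{\arcsin\hat\mu(t)}{2\pi}=\sum_{n\text{ odd}}\alpha_n\hat\mu(t)^n,\qquad\alpha_n\asymp n^{-3/2}.$$
Put $S=\sum_{n\text{ odd}}\alpha_n\mu^{*n}$ and $K(\varepsilon)=S(B_\varepsilon)$. Then
$$V(T)=T^{2d}\int g(T|x|)\,S(dx),\qquad g(r)=(2\pi)^dr^{-d}J_{d/2}(r)^2,\tag{3}$$
since $g(|x|)=|\widehat{1_{B_1}}(x)|^2$. Let $h(r)=\min(1,r^{-d-1})$, and define
$$W(T)=T^{2d}\int h(T|x|)\,S(dx)=(d+1)\,T^{d-1}\int_{1/T}^\infty K(\varepsilon)\,\varepsilon^{-d-2}\,d\varepsilon.\tag{4}$$
The second equality is Fubini's theorem. The function $W(T)/T^{d-1}$ is positive and nondecreasing, and $W(T)/T^{2d}$ decreases to $S(\{0\})$. In particular $W(2T)\asymp W(T)$.

**Lemma 5.**

(a) We have $g\lesssim h$, and $g\asymp1$ on $[0,1]$.

(b) For each $\eta>0$ there is $c>0$ such that, for all $r\ge0$, the set $\{s\in[1,2]:g(sr)<c\,h(r)\}$ has measure at most $\eta$.

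(c) If $d$ is even, there is an odd integer $k$ such that $g(r)+g(kr)+g(3kr)\gtrsim h(r)$ for all $r\ge0$.

*Proof.* The function $g$ is analytic, and positive on $[0,1]$. With $\vartheta=(d+1)\pi/4$, the Bessel asymptotics give
$$g(r)=c_d\,r^{-d-1}\big(\cos^2(r-\vartheta)+O(1/r)\big).\tag{5}$$
This proves (a). It also proves (b) for $r\le1/2$ and for $r\ge R$, where $R=R(\eta)$ is large. For the remaining $r$, use that $g$ has finitely many zeros in $[1/2,2R]$.

A common zero of $\cos(r-\vartheta)$ and $\cos(3r-\vartheta)$ forces $2\vartheta\in\pi\mathbb Z$, that is, $d$ odd. So for even $d$, periodicity and (5) give $g(r)+g(3r)\gtrsim h(r)$ for all $r$ beyond some $R$. Take an odd $k\ge R$, and use (a) for $r\le1$. ∎

**Proposition 6.** For every $\mu$ we have $T^{2d}K(1/T)\lesssim V(T)\lesssim W(T)$ and $V\approx W$. The constants do not depend on $\mu$, and the assertions hold for all $T>0$.

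*Proof.* The two inequalities follow from Lemma 5(a). For the rest we average over radii, as is usual in discrepancy theory [Be].

Let $\pi_T$ be the probability measure proportional to $h(T|x|)S(dx)$. By Lemma 5(b), Fubini's theorem and Markov's inequality, the set of $s\in[1,2]$ for which
$$\pi_T\{x:g(sT|x|)<c\,h(T|x|)\}>1/2$$
has measure at most $2\eta$. Every other $s\in[1,2]$ satisfies $V(sT)\ge cW(T)/2\gtrsim cW(sT)$. ∎

## 3. Finite spectra

Let $Z_n$ be the random walk on $\mathbb Z^M$ whose steps $\pm e_j$ each have probability $w_j/2$. For odd $q$ and $N\ge0$, put
$$a_N(q)=\sum_{n>N,\ n\text{ odd}}\alpha_n\,\mathbb P(Z_n=q).$$

**Lemma 7.** We have $a_N(q)\lesssim(|q|+\sqrt N)^{-M-1}$ and $a_0(q)\asymp|q|^{-M-1}$.

*Proof.* The local central limit theorem [LL, Chapter 2] states that, uniformly over $q$ with the parity of $n$,
$$\mathbb P(Z_n=q)=c\,n^{-M/2}\Big(e^{-\sum_jq_j^2/(2nw_j)}+o(1)\Big).$$
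If $Z_n=q$, one of the two halves of the walk has displacement at least $|q|/2$. Apply Hoeffding's inequality to that half and the uniform bound $O(n^{-M/2})$ to the other. This gives
$$\mathbb P(Z_n=q)\lesssim n^{-M/2}e^{-c|q|^2/n},$$
and summation gives the upper bound.

For the lower bound with $|q|$ large, sum the local limit theorem over odd $n\in[|q|^2,2|q|^2]$. The finitely many remaining odd $q$ have $a_0(q)>0$. ∎

**Proof of Theorem 1(a).** We have $S=\sum_{q\text{ odd}}a_0(q)\delta_{\Xi q}$. Hence $W\asymp D$, and Proposition 6 gives $V\approx D$.

For fixed odd $k$, the map $q\mapsto kq$ is injective and preserves oddness. So (3) and Lemma 7 give
$$V(T)\gtrsim T^{2d}\sum_{q\text{ odd}}|q|^{-M-1}g(kT|\Xi q|).$$
For even $d$, add these inequalities for the three multipliers of Lemma 5(c). This gives $V(T)\gtrsim D(T)$. ∎

The use of multiples of a frequency is familiar from lattice point problems [PS].

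**Remark (exceptional radii).** Let $d$ be odd and $\mu=\bar\delta_{e_1}$. If $T\equiv\vartheta+\pi/2\pmod\pi$, then $\cos(kT-\vartheta)=0$ for all odd $k$. By (5), $V(T)=O(T^{d-2})$ for these $T$, whereas $D(T)\asymp T^{d-1}$.

Exceptional radii also occur in model (1). Take $d=m=1$ and $\omega=\sqrt2$, so that
$$V(T)\asymp\sum_{q\text{ odd}}|q|^{-3}L(q)^{-2}\sin^2(TL(q)).$$
The values $L(q)$ with $|q|\le R$ are $c/R$-separated, so $\sum_{0<|q|\le R}L(q)^{-2}\lesssim R^2$. Also $|\sin(\pi Q_kL(q))|\le\pi|q|/Q_k$. Dyadic summation gives $V(\pi Q_k)\lesssim1/Q_k$. Thus the lower bound in (III), stated in [LR] for all large $T$, also needs exceptional radii.

We now turn to model (1), where $M+1=A$. Write $\mathbf q=(q^1,\dots,q^d)\in(\mathbb Z^{m+1})^d$, so that $\Xi\mathbf q=(L(q^1),\dots,L(q^d))$. Let $\rho(\varepsilon)$ be the least norm of a nonzero $q\in\mathbb Z^{m+1}$ with $|L(q)|\le\varepsilon$. Let $\rho_o(\varepsilon)$ be the least norm of an odd such $q$.

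**Lemma 8.** For all $\varepsilon>0$ we have $\rho_o(\varepsilon)^{-A}\lesssim K(\varepsilon)\lesssim\rho(2\varepsilon)^{-A}$.

*Proof.* For the lower bound keep one term $\mathbf q=(q,0,\dots,0)$.

For the upper bound, the set $\{\mathbf q:|\Xi\mathbf q|\le\varepsilon\}$ contains $0$ and is $\rho(2\varepsilon)$-separated. It therefore has $O(2^{iM})$ points of norm at most $2^{i+1}\rho(2\varepsilon)$. Sum $|\mathbf q|^{-M-1}$ over dyadic shells. ∎

**Proof of Theorem 1(b).** Put $v_k=(-p_k,Q_k)$. We use two standard facts on continued fractions:

- $|L(v_k)|<1/Q_{k+1}$.
- $|L(q)|>1/(2Q_k)$ for every nonzero $q=(q_0,q_1)$ with $|q_1|<Q_k$.

The terms $\mathbf q=(v_k,0,\dots,0)$ with $v_k$ odd, together with $D(T)\gtrsim T^{d-1}$, give the lower bound.

For the upper bound consider the last integral in (4). The range $\varepsilon>1/(4Q_1)$ contributes $O(1)$. Let $k\ge1$ and $1/(4Q_{k+1})<\varepsilon\le1/(4Q_k)$. Then $\rho(2\varepsilon)\ge Q_k$, so by Lemma 8 this range contributes
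$$O\big(Q_k^{-2d-1}\min(T,Q_{k+1})^{d+1}\big).$$
This suffices when $v_k$ is odd.

Suppose that $v_k$ is not odd. Since $v_k$ is primitive, no odd $q$ is parallel to it. So an odd $q$ with $|L(q)|\le\varepsilon$ satisfies
$$1\le|\det(q,v_k)|=|Q_kL(q)-q_1L(v_k)|\le\tfrac14+|q|/Q_{k+1}.$$
Every odd $\mathbf q$ has an odd component, so only vectors with $|\mathbf q|\ge\frac34Q_{k+1}$ contribute to $K(\varepsilon)$.

Any $Q_{k+1}$ consecutive multiples of $\omega$ are $1/(2Q_{k+1})$-separated modulo $1$. Hence, for $R\ge\frac34Q_{k+1}$, there are $O((\varepsilon R)^d)$ vectors $\mathbf q$ with $|\mathbf q|\le R$ and $|\Xi\mathbf q|\le\varepsilon$. It follows that $K(\varepsilon)\lesssim\varepsilon^dQ_{k+1}^{-d-1}$. The range therefore contributes $O(Q_{k+1}^{-d})$, which is summable in $k$. ∎

**Proof of Theorem 2(b).** The hypothesis gives $\rho(\varepsilon)\gtrsim\varepsilon^{-1/m}$. For $\varepsilon\le1$, the convex body
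$$\{x\in\mathbb R^{m+1}:|x|\le\varepsilon^{-1/m},\ |L(x)|\le\varepsilon\}$$
has volume $\asymp1$ and first minimum $\gtrsim1$. By Minkowski's second theorem its last minimum is $O(1)$. So a bounded dilate of it contains a basis of $\mathbb Z^{m+1}$.

Every basis contains an odd vector, so $\rho_o(\varepsilon)\lesssim\varepsilon^{-1/m}$. Lemma 8 now gives
$$K(\varepsilon)\asymp\varepsilon^{A/m}=\varepsilon^{d+(d+1)/m}.$$
The claims follow from (4), Proposition 6 and Theorem 1(a). ∎

## 4. The upper bound in Theorem 2(a)

In this section and the next, $m\le d$ and $\psi$ is given by (2). Thus $m<\tau^*<m+1$.

The map $x\mapsto2x^2$ doubles $\log2x$. Iterating the hypothesis on $\ell$ therefore gives
$$|\log\ell(y)-\log\ell(x)|\lesssim\log(2+\log(y/x))\qquad(y\ge x\ge1).$$
Fix $\sigma\in(m,\tau^*)$. Then $\psi(2x)\asymp\psi(x)$ and
$$\psi(e^s)\lesssim e^{-\sigma(s-z)}\psi(e^z)\qquad(s\ge z\ge0).\tag{6}$$

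Let $\omega$ be $\psi$-BA and let $b\ge0$. A *witness* for $s\ge0$ is a nonzero $q\in\mathbb Z^{m+1}$ with
$$|q|\le e^s,\qquad|L(q)|\le e^b\psi(e^s).$$
Let $E_b$ be the set of $s$ that have a witness. The key point is that this set is very sparse. The proof iterates, over rational subspaces, a gap principle of the kind used for the quantitative subspace theorem [E].

**Lemma 9.** Uniformly in $b\ge0$ and $x\ge1$,
$$|E_b\cap[x,ex]|\lesssim(1+b)\log^{m-1}(2+x).$$

*Proof.* Let $U\subset\mathbb R^{m+1}$ be a rational subspace of dimension $k\ge1$. Let $E_b(U)$ be the set of $s$ with a witness in $U$. All constants below are independent of $U$ and $b$.

Write the covolume of $U\cap\mathbb Z^{m+1}$ as $e^{kz}$, so that $z\ge0$. Let $\theta$ be the norm of the linear form $L|_U$. Minkowski's theorem gives a nonzero integer vector in $U$ of norm $O(e^z)$. Applying the BA condition to it gives
$$\theta e^z\gtrsim\psi(e^z).\tag{7}$$

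Suppose that $q_1,\dots,q_k\in U$ are linearly independent, and that each is a witness for some point of $[s,s']$. Then
$$e^{kz}\le|q_1\wedge\dots\wedge q_k|\le e^{ks'},$$
so $s'\ge z$.

Suppose also that $s\ge z$. Choose orthonormal coordinates on $U$ with first coordinate $L/\theta$, and expand the determinant along that coordinate. With (6), this gives
$$\theta e^{kz}\le\sum_{i=1}^k|L(q_i)|\prod_{j\ne i}|q_j|\lesssim e^{b-\sigma(s-z)}\psi(e^z)\,e^{(k-1)s'}.$$
Comparing with (7) and using $k-1\le m$, we obtain
$$\sigma(s-z)\le C_0+b+m(s'-z).\tag{8}$$

Fix $\lambda\in(1,\sigma/m)$. Choose $y=C_1(1+b)\ge1$ with $(\sigma-m\lambda)y>C_0+b$. Cover $[0,\infty)$ by
$$[0,z),\qquad[z,z+y],\qquad I_i=[z+y\lambda^i,\ z+y\lambda^{i+1}]\quad(i\ge0).$$
Inequality (8) fails for $[s,s']=I_i$, and the inequality $s'\ge z$ fails on $[0,z)$. So for each of these pieces except $[z,z+y]$, the witnesses in $U$ of its points span a proper rational subspace of $U$.

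For $k=1$ this gives $|E_b(U)|\le y$. In general, an interval $I$ meets $O(\log(2+|I|))$ of the pieces. Induction on $k$ therefore gives
$$|E_b(U)\cap I|\lesssim(1+b)\log^{k-1}(2+|I|).\tag{9}$$

Finally take $U=\mathbb R^{m+1}$. Then $z=0$, so $[x,ex]$ meets only $O(1)$ pieces. The piece $[0,y]$ has length $O(1+b)$. On each of the others, apply (9) to a subspace of dimension at most $m$. ∎

Put $\Lambda(s)=\min\{|L(q)|:0<|q|\le e^s\}$. Then
$$\rho(2\varepsilon)^{-A}=A\int_0^\infty1_{\{\Lambda(s)\le2\varepsilon\}}\,e^{-As}\,ds.$$
Lemma 8 and (4) give
$$\frac{W(T)}{T^{d-1}}\lesssim\int_0^\infty e^{-As}\min(T,\Lambda(s)^{-1})^{d+1}ds\lesssim1+\int_1^{\log T}\Big(\frac{\psi(e^s)}{\Lambda(s)}\Big)^{d+1}\frac{ds}{\ell(e^s)^{d+1}}.$$
Here we used $A=(d+1)\tau^*$, and that the range $s>\log T$ contributes $O(T^{d+1-A})=O(1)$.

The BA condition gives $\Lambda(s)\gtrsim\psi(e^s)$. By considering the least integer $b\ge0$ with $s\in E_b$, we get
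$$\big(\psi(e^s)/\Lambda(s)\big)^{d+1}\lesssim\sum_{b=0}^\infty e^{-(d+1)b}\,1_{E_b}(s).$$
By Lemma 9, the range $s\in[e^{j-1},e^j]$ contributes $O(j^{m-1}\ell(e^{e^j})^{-d-1})$. Consecutive terms of this sequence are comparable, so summing over $j$ gives
$$V(T)\lesssim W(T)\lesssim T^{d-1}G(T).\qquad∎$$

## 5. Sharpness in Theorem 2(a)

In this section put $n=m+1$ and $\kappa=1/(\tau^*+1)<1/n$. We use Roy's realisation theorem in the parametric geometry of numbers of Schmidt and Summerer.

An *$n$-system* on $[t_0,\infty)$ is a continuous piecewise linear map $(P_1,\dots,P_n)$ with the following properties.

- $0\le P_1\le\dots\le P_n$ and $\sum_iP_i(t)=t$.
- On each linear piece, one component has slope $1$ and the others are constant.
- If $P_r'(t^-)=P_s'(t^+)=1$ with $r<s$, then $P_r(t)=\dots=P_s(t)$.

**Roy's theorem** ([R1, Theorem 8.1], restated in [R2, Theorem 4.2]) implies that for every $n$-system there is a nonzero $u\in\mathbb R^n$ such that
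$$\min_{q\in\mathbb Z^n\setminus\{0\}}\max(|q|,\,e^t|u\cdot q|)\asymp e^{P_1(t)}\qquad(t\ge t_0).\tag{10}$$

We describe a system by $n$ particles on a vertical line, all at height $t_0/n$ at time $t_0$. One particle at a time moves upward at unit speed. When it stops, the next particle to move must be at or below it. If there are finitely many switches in bounded time, the ordered heights form an $n$-system. Call $\Delta(t)=P_1(t)-\kappa t$ the *slack*.

**Step 1: lifts.** Let $1\le k\le m$ and $H\ge1$. Suppose that $k$ particles are at a common height $x$, that all others are at height at least $x+H$, and that the slack is $\Delta_0$. We define recursively a *$k$-lift of height $H$*, which brings these $k$ particles to height $x+H$.

For $k=1$, simply move the particle. The slack increases during this motion.

For $k\ge2$, a *round* moves each of the $k$ particles in turn by the same amount, at most $1$. During a round the slack falls by less than $1$, and at the end it is larger than at the start. The lift has three parts.

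1. Perform one round of height $1$.
2. Perform the following *cycle* repeatedly, for as long as a whole cycle fits below $x+H$. Put $y=(\Delta-\Delta_0)/\kappa$. Move one particle up by $y$, which returns the slack to $\Delta_0$. Then apply a $(k-1)$-lift of height $y$ to the other $k-1$ particles.
3. Cover the remaining height by finitely many rounds.

The first cycle has $y=(1-k\kappa)/\kappa=\tau^*+1-k>1$. A cycle of height $y$ ends with slack $\Delta_0+(1-(k-1)\kappa)y$. So the cycle heights form a geometric progression of ratio $\tau^*+2-k>2$, and at least $c\log H-C$ cycles are performed.

All switches obey the rule, and $\Delta\ge\Delta_0-1$ throughout the lift. *Mark* the starting time of the lift and of every lift nested in it. Marks are at least $1$ apart, and $\Delta=\Delta_0$ at each mark. By induction on $k$, summing over the cycles, the number of marks is $\gtrsim\log^{k-1}(2+H)$.

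**Step 2: the system.** Take $t_0$ large. Suppose that at time $t_j$ all particles are at height $t_j/n$. Move one of them up by
$$H_j=\Big(\frac1{n\kappa}-1\Big)t_j-\log\ell(e^{t_j}).$$
This lowers the slack to $\kappa\log\ell(e^{t_j})$. Then apply an $m$-lift of height $H_j$ to the others. The stage ends at $t_{j+1}=t_j+nH_j$, with all particles together again.

Since $\log\ell(e^t)=O(\log t)$, we have $H_j\asymp t_j$ and $t_{j+1}/t_j\to\tau^*+1-m\in(1,2)$. Put $\phi(t)=(e^t\ell(e^t))^\kappa$. Then
$$e^{P_1(t)}\gtrsim\phi(t)\ \text{ for all }t\ge t_0,\qquad e^{P_1(t)}\asymp\phi(t)\ \text{ at marks}.\tag{11}$$
For large $i$, the interval $[e^i,e^{i+2}]$ contains a whole stage, and hence $\gtrsim i^{m-1}$ marks. Therefore, for large $T$,
$$\sum_{\text{marks }t\le\log T}\ell(e^t)^{-d-1}\gtrsim G(T).\tag{12}$$

**Step 3: Diophantine properties.** Let $u$ satisfy (10). Since $\log\phi(t)\asymp t$, we have $\ell(\phi(t))\asymp\ell(e^t)$, and so
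$$\psi(\phi(t))\asymp e^{-t}\phi(t).$$

Given $q$ of large norm, choose $t$ with $\phi(t)=C|q|$, where $C$ is a large constant. Then (10) and (11) force $e^t|u\cdot q|\gtrsim\phi(t)$, that is,
$$|u\cdot q|\gtrsim\psi(|q|).\tag{13}$$
Applied to multiples, this shows that $u\cdot q\ne0$ for all $q\ne0$. So (13) holds for every nonzero $q$.

At a mark $t$, let $q_t$ attain the minimum in (10). It is primitive, and it satisfies $|q_t|\lesssim\phi(t)$ and $|u\cdot q_t|\lesssim\psi(\phi(t))$. By (6) and (13),
$$|q_t|\asymp\phi(t),\qquad|u\cdot q_t|\asymp e^{-t}\phi(t)\asymp\psi(|q_t|).$$
In particular $|q_t|/|u\cdot q_t|\asymp e^t$, so each vector arises from $O(1)$ marks. For $t\le\log T$ we have $|u\cdot q_t|\gtrsim1/T$, and hence
$$|q_t|^{-A}\min(T,|u\cdot q_t|^{-1})^{d+1}\asymp\ell(e^t)^{-d-1}.\tag{14}$$

**Step 4: parity.** Each $q_t$ lies in one of the finitely many nonzero classes modulo $2$. Some class contains infinitely many $q_t$ and contributes $\gtrsim G(T)$ to (12) for arbitrarily large $T$. If $G$ is unbounded, this is the pigeonhole principle. If $G$ is bounded, any class containing infinitely many $q_t$ will do.

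The group $GL_n(\mathbb Z)$ is transitive on the nonzero classes modulo $2$. Choose $\gamma\in GL_n(\mathbb Z)$ sending our class to that of $(1,0,\dots,0)$. Replace each $q_t$ by $\gamma q_t$ and $u$ by $\gamma^{-\mathsf T}u$, and rescale $u$ to the form $(1,\omega)$. Only constants change.

The vectors in our class are now odd, so $\omega$ is both $\psi$-BA and $\psi$-WA. By (14), the terms $\mathbf q=(q_t,0,\dots,0)$ give $D(T)\gtrsim T^{d-1}G(T)$ for arbitrarily large $T$. For each such $T$, Theorem 1(a) provides $R\in[T,2T]$ with $V(R)\gtrsim R^{d-1}G(R)$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

**Necessity.** We have $f\lesssim W$. For $T\ge2$, Proposition 6 gives $R\in[T/2,T]$ with
$$W(T)\lesssim V(R)\lesssim f(R)\le f(T).$$
So $f\asymp W$. Since $\mu$ has no atoms, $S(\{0\})=0$, and $f_0=W$ has the required properties.

**Sufficiency.** We first choose weights $p_j$. For $y=T^{d+1}\ge1$, put $\Phi(y)=f_0(T)/T^{d-1}$. Then $\Phi$ is nondecreasing and $\Phi(y)/y$ decreases to $0$. The function
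$$\tilde\Phi(y)=\inf_{z\ge1}\Phi(z)(1+y/z)$$
is concave and nondecreasing, and $\Phi\le\tilde\Phi\le2\Phi$.

Let $y_j=3^{(d+1)j}$. For $j\ge1$, let $s_j$ be the slope of the chord of $\tilde\Phi$ over $[y_{j-1},y_j]$. Then $s_j\downarrow0$. Put $p_0=1$ and $p_j=s_j-s_{j+1}$ for $j\ge1$.

On $[1,\infty)$, the function $\sum_jp_j\min(y,y_j)$ differs by a constant from the piecewise linear interpolation of $\tilde\Phi$ at the $y_j$. Both are bounded below by a positive constant, and the interpolation is comparable to $\Phi$. After normalising so that $\sum_jp_j=1$, we have
$$F(T):=\sum_{j\ge0}p_j\min(T,3^j)^{d+1}\asymp f(T)/T^{d-1}\qquad(T\ge1).$$

Let $\nu_j$ be the law of $3^{-j}(\pm1,\zeta)$. Here the sign is uniform, and $\zeta$ is independent and uniform in the ball of radius $2$ in $\mathbb R^{d-1}$. Put $\mu=\sum_jp_j\nu_j$. This measure is symmetric, compactly supported and atomless, so the field is ergodic.

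*Lower bound.* The norm of $(\pm1,\zeta)$ has a density bounded below on $[3/2,2]$. Lemma 5(b) with $\eta=1/4$ gives $\int g(T|x|)\,d\nu_j\gtrsim h(3^{-j}T)$. Since $S\ge\alpha_1\mu$, formula (3) gives $V(T)\gtrsim T^{d-1}F(T)$.

*Upper bound.* Let $U_n$ be a sum of $n$ independent steps of law $\mu$, and let $J_i$ be the index $j$ used by the $i$-th step. The first coordinate of $U_n$ is $3^{-\max_iJ_i}$ times a sum of $n$ odd integers. So for odd $n$ we have $|U_n|\ge3^{-\max_iJ_i}$, and therefore
$$\min(T,|U_n|^{-1})^{d+1}\le1+\sum_{i=1}^n\min(T,3^{J_i})^{d+1}\,1_{\{|U_n|\le1\}}.\tag{15}$$

The measure $\mu$ has a nondegenerate covariance matrix, so $|\hat\mu(t)|\le e^{-c|t|^2}$ on some ball $B_r$. Esseen's concentration inequality gives
$$\sup_x\mathbb P(|U_{n-1}-x|\le1)\lesssim\int_{B_r}|\hat\mu(t)|^{n-1}dt\lesssim n^{-d/2}.$$
Take expectations in (15), conditioning the $i$-th summand on the $i$-th step. Then multiply by $\alpha_n$ and sum over odd $n$:
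$$W(T)/T^{d-1}\lesssim1+F(T)\sum_nn^{-3/2}\cdot n\cdot n^{-d/2}\lesssim F(T).$$
The series converges because $d\ge2$. Hence $V\asymp f$. ∎

## 7. Proof of Theorem 4

### The lower bound

Put $\gamma_T(t)=\operatorname{vol}(B_T\cap(B_T+t))$. Then $V(T)=\sum_{n\text{ odd}}\alpha_nI_n$, where
$$I_n=\int\hat\mu(t)^n\gamma_T(t)\,dt=\int|\widehat{1_{B_T}}|^2\,d\mu^{*n}\ge0.$$
The moment assumption gives $\hat\mu(t)\ge1-C|t|^2$. So for $T\ge1$, the ball $|t|\le cn^{-1/2}$ contributes $\gtrsim T^dn^{-d/2}$ to $I_n$.

If $\hat\mu(t_0)=-1$, then $\hat\mu(2jt_0)=1$ for all integers $j$, which contradicts mixing. Since $\hat\mu$ is continuous and tends to $0$, it follows that $\hat\mu\ge-\delta_0$ for some $\delta_0\in(0,1)$.

Fix $\delta\in(0,1)$, and choose $R$ with $|\hat\mu|\le\delta$ outside $B_R$. As $\gamma_T\lesssim T^d1_{B_{2T}}$,
$$I_n\ge T^d\big(c\,n^{-d/2}-CR^d\delta_0^n-CT^d\delta^n\big),$$
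with $c$ and $C$ independent of $\delta$.

Let $N=2d\log T/\log(1/\delta)$. For $n\ge N$ we have $T^d\delta^n\le\delta^{n/2}$. So once $T$ is large, $I_n\ge\frac c2T^dn^{-d/2}$ for all odd $n\ge N$. Summing,
$$V(T)\ge c'\,T^d\Big(\frac{\log(1/\delta)}{\log T}\Big)^{(d+1)/2},$$
with $c'$ independent of $\delta$. Since $\delta$ is arbitrary, (a) follows.

### The construction

We need a measure whose Fourier transform tends to $0$, but whose short odd sums avoid a neighbourhood of the origin. The idea that Fourier decay is compatible with the absence of additive relations is due to Rudin [Ru]; see also Körner [K]. We use a random recursive construction in the spirit of Bluhm [Bl], and control the long sums by a maximal inequality.

Let $k=d+1$ and put
$$l_j=k^j/j,\qquad r_j=e^{-l_j},\qquad N_j=k^j/j^3.$$
To each nonempty finite word $v$ in the alphabet $\{1,\dots,k\}$, attach an independent variable $Y_v$ uniform on $[-1,1]^d$. For an infinite word $w$ with prefixes $w|j$, set
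$$x(w)=\sum_{j\ge1}r_jY_{w|j}.$$
Given $Y=(Y_v)$, let $\mu$ be the law of $\pm x(w)$, where the sign and the letters of $w$ are independent and uniform. It is supported in a deterministic ball, so $\hat\mu$ has a deterministic Lipschitz constant. We show that almost every $\mu$ satisfies (b).

**Step 1: mixing.** For each $j$ we can write
$$\hat\mu(t)=k^{-j}\sum_{|v|=j}\operatorname{Re}\big(c_v(t)\,e^{ir_jt\cdot Y_v}\big),$$
where $|c_v(t)|\le1$ and the $c_v(t)$ do not depend on the variables of level $j$. Condition on all other levels. The summands are then independent, and for $|t|\ge r_j^{-2}$ their means are $O(1/(r_j|t|))=O(r_j)$.

Fix $\delta>0$. For large $j$ and such $t$, Hoeffding's inequality gives
$$\mathbb P(|\hat\mu(t)|>2\delta)\le2e^{-\delta^2k^j/2}.$$
The shell $r_j^{-2}\le|t|\le r_{j+1}^{-2}$ has a $\delta$-net with $\exp(O(k^j/j))$ points. By Borel–Cantelli and the Lipschitz bound, $\limsup_{|t|\to\infty}|\hat\mu(t)|\le C\delta$ almost surely. Hence $\hat\mu\to0$ almost surely.

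**Step 2: short sums.** For a word $v$ of length $j$, put $x_v=\sum_{i\le j}r_iY_{v|i}$. Let $(q_v)_{|v|=j}$ be an odd integer vector. In $\sum_vq_vx_v$, at least one of the first-level variables $Y_1,\dots,Y_k$ has coefficient $r_1$ times a nonzero integer. Therefore
$$\mathbb P\Big(\Big|\sum_vq_vx_v\Big|\le2r_j\Big)\lesssim r_j^d=e^{-dl_j}.$$
There are at most $(2k^j+1)^{N_j}=\exp(O(l_j/j))$ vectors with $\sum_v|q_v|\le N_j$. By Borel–Cantelli, almost surely and for all large $j$, all the corresponding odd sums have norm greater than $2r_j$.

For odd $n\le N_j$, any sum of $n$ points $\pm x(w)$ lies within $\sqrt d\,N_j\sum_{i>j}r_i$ of one of these sums. This distance is less than $r_j$ for large $j$. Thus, almost surely, for all large $j$,
$$\mu^{*n}(B_{r_j})=0\qquad\text{for all odd }n\le N_j.\tag{16}$$

**Step 3: long sums.** Given $Y$, write a sum of $n$ independent steps of law $\mu$ as
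$$r_1\sum_{i=1}^kZ_{n,i}Y_i+R_n.$$
Here $Z_n$ is the simple random walk on $\mathbb Z^k$ that records the signs and first letters, and $R_n$ collects the levels $j\ge2$. For odd $q\in\mathbb Z^k$, define
$$S_{j,q}=\sum_{n>N_j,\ n\text{ odd}}\alpha_n\,\mathbb P(Z_n=q,\ R_n\in\cdot\mid Y),\qquad y_q=-r_1\sum_{i=1}^kq_iY_i.$$
The random measure $S_{j,q}$ does not depend on $Y_1,\dots,Y_k$, and its mass is $a_{N_j}(q)$. The point $y_q$ is independent of it and has a density bounded by $C|q|^{-d}$. Put
$$\mathcal M_{j,q}=\sup_{\varepsilon>0}\varepsilon^{-d}S_{j,q}(y_q+B_\varepsilon).$$
By (16), almost surely, for all large $j$,
$$K(\varepsilon)\le\varepsilon^d\sum_q\mathcal M_{j,q}\qquad(\varepsilon\le r_j).\tag{17}$$

The Hardy–Littlewood maximal inequality states that, for a finite measure $\nu$ on $\mathbb R^d$, the set of $y$ with $\sup_\varepsilon\varepsilon^{-d}\nu(y+B_\varepsilon)>\lambda$ has volume at most $C_d\,\nu(\mathbb R^d)/\lambda$. Together with Lemma 7, it gives
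$$\mathbb P(\mathcal M_{j,q}>\lambda)\le c_{j,q}/\lambda,\qquad c_{j,q}=C|q|^{-d}\big(|q|+\sqrt{N_j}\big)^{-k-1}.$$

Take $p=1-1/j$. Integrating the tail bound gives $\mathbb E\mathcal M_{j,q}^p\le c_{j,q}^p/(1-p)=j\,c_{j,q}^p$.

For large $j$ we have $k-dp\ge1$ and $(d+k+1)p-k\ge1$. Splitting the sum at $|q|=\sqrt{N_j}$ therefore gives, uniformly in $j$,
$$\sum_qc_{j,q}^p\lesssim N_j^{(k-(d+k+1)p)/2}=N_j^{k/(2j)}N_j^{-p(d+1)/2}\lesssim N_j^{-p(d+1)/2}.$$
By subadditivity of $x\mapsto x^p$ and Markov's inequality,
$$\mathbb P\Big(\sum_q\mathcal M_{j,q}>j^3N_j^{-(d+1)/2}\Big)\lesssim j^{1-3p}\lesssim j^{-2}.$$
Almost surely, this event occurs for only finitely many $j$.

**Conclusion.** For $r_{j+1}<\varepsilon\le r_j$ with $j$ large, we have $\log(1/\varepsilon)\asymp j^2N_j$ and $\log\log(1/\varepsilon)\asymp j$. So (17) gives, almost surely and for all small $\varepsilon$,
$$K(\varepsilon)\lesssim\varepsilon^d\,\frac{(\log\log(1/\varepsilon))^{d+4}}{(\log(1/\varepsilon))^{(d+1)/2}}.$$
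Fix a realisation of $Y$ for which this bound and Step 1 both hold, and let $X$ have the resulting spectral measure $\mu$. Inserting the bound in (4) and using $V\lesssim W$ proves (b). ∎
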